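\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cpsi}{\widetilde{\psi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Contact forms of constant $Q'$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
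\keywords{CR pluriharmonic functions; pseudo-Einstein manifold; $P$-prime operator; $Q$-prime curvature; Leray--Schauder degree}
\subjclass[2020]{Primary 32V05; Secondary 32T15, 47H11}

\begin{abstract}
We prove that a compact embeddable pseudo-Einstein manifold of any dimension admits a contact form of constant $Q'$-curvature, provided the kernel of the $P'$-operator consists of the constants and the total $Q'$-curvature is not a positive integer multiple of that of the sphere. No positivity is assumed. When the total $Q'$-curvature is less than that of the sphere we allow an arbitrary kernel and give a necessary and sufficient condition for existence. We construct a domain in $\bC^3$ for which this condition fails. We also answer a question of Case and Gover negatively: in every dimension at least five, positive Webster scalar curvature implies neither nonnegativity of the $P'$-operator nor any upper bound on the total $Q'$-curvature.
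\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In CR geometry, the roles of the critical GJMS operator and of Branson's $Q$-curvature are played by the $P'$-operator and the $Q'$-curvature. They originate in the work of Branson, Fontana and Morpurgo on the sphere~\cite{BFM}, and were defined by Case and Yang in dimension three~\cite{CY} and by Hirachi in all dimensions~\cite{H}. Let $(M^{2n+1},\theta)$ be a pseudo-Einstein manifold. Throughout this article, \emph{$M$ is compact, connected, strictly pseudoconvex and embeddable}; the last condition is automatic if $n\geq2$. The pseudo-Einstein contact forms on $M$ are the forms $\widehat\theta=e^\Upsilon\theta$ with $\Upsilon$ in the space $\mP$ of CR pluriharmonic functions~\cite{Lee,H}. Put $d\sigma=\theta\wedge d\theta^n$. The pairing
\[ \mE(u,v)=\int_M u\,P'v\,d\sigma, \qquad u,v\in\mP, \]
is symmetric and CR invariant~\cite{CY,H,Mar18}. Its null space $\mK$, which we call the kernel of $P'$, contains the constants. Moreover,
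\begin{equation}
\label{eqn:trans}
\int_M v\,\widehat Q'\,d\widehat\sigma=\int_M v\,Q'\,d\sigma+\mE(v,\Upsilon) \qquad\text{for all $v\in\mP$}.
\end{equation}
In particular, the number
\[ \kappa=\frac{1}{Q_0}\int_M Q'\,d\sigma, \qquad Q_0=(n!)^2(4\pi)^{n+1}, \]
depends only on the CR structure. It equals $1$ for the standard sphere.

The uniformization problem for these objects asks for a pseudo-Einstein contact form of constant $Q'$-curvature. Since the unknown lies in $\mP$, the $Q'$-curvature is taken modulo $\mP^\perp$, as in~\cite{CG,CHY}. Thus $\widehat\theta$ has \emph{constant $Q'$-curvature} if $\widehat Q'-c$ is orthogonal to $\mP$ in $L^2(d\widehat\sigma)$ for some $c\in\bR$. One cannot require $\widehat Q'$ to be pointwise constant, even on $S^1\times S^2$; see~\cite{CHY}.

Case, Hsiao and Yang~\cite{CHY} solved this problem when $n=1$, $\mE\geq0$, $\mK=\bR$ and $\kappa<1$, in analogy with the theorem of Chang and Yang~\cite{ChangYang} on four-manifolds. For related work in dimension three, see~\cite{Ma,MM}. In that dimension, a pseudo-Einstein contact form of positive Webster scalar curvature forces $\mE\geq0$, $\mK=\bR$ and $\kappa\leq1$; see~\cite{CY,T20}. Case and Gover~\cite[Corollary~1.2]{CG} reached the same conclusions in all dimensions for Einstein pseudohermitian manifolds with nonnegative CR Yamabe constant. They asked whether such positivity persists in higher dimensions without the Einstein condition, partly in order to construct contact forms of constant $Q'$-curvature.

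Our main result solves the problem in all dimensions, with no sign condition on $P'$ and no upper bound on $\kappa$.

\begin{thm}
\label{thm:main}
Let $(M^{2n+1},\theta)$, $n\geq1$, be a pseudo-Einstein manifold such that $\mK=\bR$ and $\kappa$ is not a positive integer. Then $M$ admits a pseudo-Einstein contact form of constant $Q'$-curvature. The set of such contact forms of unit volume is compact in $C^\infty$, and its Leray--Schauder degree is one.
\end{thm}

The degree is that of the fixed point equation~\eqref{eqn:fixed} below. Theorem~\ref{thm:main} is the CR counterpart of the theorems of Djadli and Malchiodi~\cite{DM} and Ndiaye~\cite{N} on constant $Q$-curvature, and it is new even when $n=1$. In the range $\kappa<1$ we can also treat an arbitrary kernel, and the answer is then complete.

\begin{thm}
\label{thm:subcritical}
Let $(M^{2n+1},\theta)$, $n\geq1$, be a pseudo-Einstein manifold with $\kappa<1$. Then $M$ admits a pseudo-Einstein contact form of constant $Q'$-curvature if and only if there is a probability measure $\nu$ with smooth positive density such that
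\begin{equation}
\label{eqn:obstruction}
\int_M v\,Q'\,d\sigma=\kappa Q_0\int_M v\,d\nu \qquad\text{for all $v\in\mK$}.
\end{equation}
\end{thm}

Condition~\eqref{eqn:obstruction} can fail. Thus the uniformization problem is not always solvable, and the hypothesis on $\mK$ cannot be removed from Theorem~\ref{thm:main}.

\begin{thm}
\label{thm:nonexistence}
There is a bounded strictly pseudoconvex domain in $\bC^3$ whose boundary has $\kappa=0$ and admits no pseudo-Einstein contact form of constant $Q'$-curvature.
\end{thm}

Our last theorem shows that the three-dimensional positivity results do not extend to any higher dimension.

\begin{thm}
\label{thm:positivity}
Let $n\geq2$ and $k\geq1$. Each of the following occurs on the boundary of a bounded strictly pseudoconvex domain $\Omega\subset\bC^{n+1}$ which carries a pseudo-Einstein contact form of positive Webster scalar curvature.
\begin{enumerate}
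\item[(i)] $\mE$ is negative definite on a $k$-dimensional subspace of $\mP$. Here $\Omega$ can be taken strongly convex and arbitrarily close to the ball in $C^{n+1}$.
\item[(ii)] $\kappa>k$. Here $\Omega$ can be taken to be a Reinhardt domain.
\end{enumerate}
\end{thm}

All of these examples have positive CR Yamabe constant. When $n=2$ their critical CR GJMS operator is also nonnegative; see Remark~\ref{rk:gjms}. For $n=2$ the domains in (ii) are not new, and their total $Q'$-curvature can be deduced from the computations in~\cite{Mar16,CT}. We do not settle the existence problem when $\kappa$ is a positive integer, or when $\kappa>1$ and $\mK\neq\bR$.

We close this introduction with a sketch of the proof of Theorem~\ref{thm:main}. CR pluriharmonic functions cannot be cut off, so the local arguments of conformal geometry are not available. We work instead with the Green's function of $P'$, whose logarithmic singularity is described in Section~\ref{sec:green}. The problem becomes an integral equation of mean field type. Testing it against contact vector fields shows that solutions can blow up only if $\kappa$ is a positive integer, and then at exactly $\kappa$ points. This step adapts the alternative of Brezis and Merle~\cite{BM} and the symmetrization method used by Ohtsuka and Suzuki~\cite{OS} on surfaces.

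It remains to cross the integers. In place of the min-max scheme of~\cite{DM}, we add to the Green's function a smooth \emph{nonsymmetric} kernel which pushes each concentration point along the Reeb flow. When this term is large, solutions cannot blow up even at integer values of $\kappa$, and we may deform $\kappa$ to zero. The resulting degree is the one suggested by the formula of Chen and Lin~\cite{CL} for surfaces, since $\chi(M)=0$.

The existence theorems are proved in Section~\ref{sec:existence}. In Section~\ref{sec:domains} we derive formulae for $\mE$ and $Q'$ on boundaries of domains. These give Theorem~\ref{thm:positivity} in Section~\ref{sec:positivity} and Theorem~\ref{thm:nonexistence} in Section~\ref{sec:dim5}.

\section{Background}
\label{sec:bg}

\subsection{The $P'$-operator and the $Q'$-curvature}

We follow the conventions of~\cite{CG} and abbreviate
\[ N=n+1, \qquad m=n+2 . \]
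The Reeb field is $T$, the sublaplacian is $\Delta_b=\nabla^\gamma\nabla_\gamma+\nabla_\gamma\nabla^\gamma$, and $P=R/2N$, where $R$ is the Webster scalar curvature. We put $d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$.

Suppose that $M$ is a hypersurface in $\bC^N$. A \emph{Fefferman defining function}~\cite{F} is a defining function $\rho$, positive on the pseudoconvex side, such that $U=-\log\rho$ satisfies
\begin{equation}
\label{eqn:MA}
\det(U_{i\bar j})=e^{mU}\bigl(1+O(\rho^m)\bigr).
\end{equation}
It is produced by a local algorithm. The condition depends on the coordinates only through their holomorphic volume form, and $\theta=\Imaginary\bar\partial\rho|_{TM}$ is pseudo-Einstein. Let $h_\theta=|z_0|^2$, where $z_0\in\bC^*$, and let $\cDelta$ be the K\"ahler Laplacian of the ambient metric $-dd^c(h_\theta\rho)$. Extending $u\in\mP$ pluriharmonically and restricting to $\{z_0=1\}\times M$, one has
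\begin{equation}
\label{eqn:ambient}
P'u=-(-2\cDelta)^N(u\log h_\theta), \qquad Q'=\tfrac12(-2\cDelta)^N(\log h_\theta)^2 .
\end{equation}
Both are linear combinations of complete contractions of weight $2N$, where curvature and torsion have weight two and each horizontal covariant derivative has weight one~\cite{CG,H}. On the standard sphere~\cite[Theorem~1.1]{CG},
\begin{equation}
\label{eqn:sphere}
P'=n!\,(2/n)^N\prod_{\ell=0}^n(-\Delta_b+\ell n), \qquad Q'=(n!)^22^N .
\end{equation}

\subsection{Toeplitz operators}

Let $\Pi$ be the Szeg\H{o} projection of $L^2(d\sigma)$ and let $\overline\Pi$ be its conjugate. We write $\equiv$ for equality modulo smoothing operators. A \emph{Toeplitz operator of order $k$} is an operator $\Pi A\Pi$ with $A$ a classical pseudodifferential operator of order $k$. Its \emph{symbol} is the function on $M$ obtained by evaluating the principal symbol of $A$ at $\theta$. We use the following results of Boutet de Monvel, Guillemin and Sj\"ostrand~\cite{BG,BS}; see also~\cite{GH}.

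Toeplitz operators form an algebra on which the symbol is multiplicative. One of order $k$ maps $H^s$ to $H^{s-k}$, and it has a Toeplitz parametrix if its symbol is nowhere zero. For every $A$ one has $\Pi A\overline\Pi\equiv0$. Finally, there is a function $\Phi\in C^\infty(M\times M;\bC)$ with
\begin{equation}
\label{eqn:phase}
\Phi(x,x)=0,\qquad d_x\Phi|_{y=x}=-i\theta,\qquad \Real\Phi(x,y)\geq c\,d(x,y)^2,
\end{equation}
where $d$ is a Riemannian distance and $c>0$, such that the kernel of a Toeplitz operator of order $k$ is
\begin{equation}
\label{eqn:toeplitz}
\int_1^\infty e^{-t\Phi(x,y)}a(x,y,t)\,dt, \qquad a\sim\sum_{j\geq0}a_j(x,y)t^{n+k-j},
\end{equation}
modulo $C^\infty$. Its symbol is $n!(2\pi)^Na_0(x,x)$. On the sphere one can take $\Phi=1-\langle x,y\rangle$.

\section{The Green's function of the $P'$-operator}
\label{sec:green}

The use of the Szeg\H{o} projection in the next proof follows the three-dimensional analysis in~\cite{CHY}.

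\begin{prop}
\label{prop:green}
The space $\mK$ is finite-dimensional. There is a real symmetric operator $G$, mapping $H^s$ to $H^{s+N}$ and $C^\infty(M;\bR)$ to $\mP$, such that
\begin{equation}
\label{eqn:inverse}
\mE(Gf,v)=NQ_0\int_M fv\,d\sigma
\end{equation}
for all $v\in\mP$ and all smooth $f$ orthogonal to $\mK$. Its kernel is
\begin{equation}
\label{eqn:green}
G(x,y)=-2N\log|\Phi|+\Real(b\log\Phi)+G_1(x,y),
\end{equation}
where $G_1\in C^1(M\times M)$ and $b$ is smooth and vanishes on the diagonal.
\end{prop}

\begin{proof}
Let $\Pi_\mP$ be the orthogonal projection onto the closure of $\mP\otimes\bC$. We first show that $\Pi_\mP\equiv S:=\Pi+\overline\Pi$. Since $\Pi\overline\Pi$ is compact, $\ran\Pi+\ran\overline\Pi$ is closed and $S$ is invertible on it. If $S'=S^2-S\equiv0$, the projection onto this space is $S-S'+S'S^{-2}S'\equiv S$. The obstruction to an element of $\mP$ being the real part of a global CR function lies in $H^1(M;\bR)$. Hence $\Pi_\mP$ differs from that projection by a smoothing operator of finite rank. Smooth elements of $\ran\Pi_\mP$ lie in $\mP\otimes\bC$, because $\mP$ is the kernel of a differential operator~\cite{Lee}.

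Next we compute $\Pi P'\Pi$. For a $(1,0)$-vector field $Z$ we have $\overline Z\Pi=0$. Taking adjoints gives $\Pi Z=\Pi a$ for a function $a$. Given a differential operator $L$ of order $j$, with $T$ counted twice, commute its $(1,0)$-fields to the left and its $(0,1)$-fields to the right. This gives $\Pi L\Pi=\sum_{2k\leq j}\Pi a_kT^k\Pi$. Modulo terms of order less than $2N$ in this sense, $P'$ is a universal homogeneous polynomial in $\Delta_b$ and $T$, and $-\Delta_b=-inT$ on CR functions. Thus $\Pi P'\Pi$ is a Toeplitz operator of order $N$ whose symbol is a universal constant. By~\eqref{eqn:sphere} this constant is $n!\,2^N$.

Let $B$ be a Toeplitz parrametrix of $\Pi P'\Pi$. Then $B+\overline B$ is a two-sided parametrix on $\ran\Pi_\mP$ for the symmetric operator $\Pi_\mP P'\Pi_\mP$. Hence $\mK$ is finite-dimensional, and the partial inverse of $\Pi_\mP P'\Pi_\mP$ agrees with $B+\overline B$ modulo smoothing operators. Let $G$ be $NQ_0$ times this partial inverse. The kernel of $NQ_0B$ has the form~\eqref{eqn:toeplitz} with $n+k=-1$ and $a_0(x,x)=N$. Since $\int_1^\infty e^{-t\Phi}t^{-1-j}dt+(-\Phi)^j(\log\Phi)/j!$ is an entire function of $\Phi$, we obtain~\eqref{eqn:green}.
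\end{proof}

By Darboux's theorem, $(M,\theta)$ is identified near any point $p$ with a neighborhood of the origin in the Heisenberg group, with its left-invariant contact form. Write $y^{-1}x=(\zeta,t)\in\bR^{2n}\times\bR$. By~\eqref{eqn:phase},
\begin{equation}
\label{eqn:darboux}
\Phi=-it+q_y(\zeta)+O\bigl(|\zeta|^3+|t||\zeta|+t^2\bigr), \qquad |\Phi|\asymp|\zeta|^2+|t|,
\end{equation}
where $q_y$ is a quadratic form depending smoothly on $y$. Consequently
\begin{equation}
\label{eqn:integrable}
\int_M|\Phi|^{-s}d\sigma\leq C_s \quad\text{if $s<N$}, \qquad \int_M|\Phi|^{-N}d\sigma=\infty,
\end{equation}
where either variable may be integrated. Note that $|d_xG|\leq C|\Phi|^{-1}$ is integrable. By the \emph{dilation field at $p$} we mean the generator $X$ of the Heisenberg dilations in such a chart. It satisfies $X(p)=0$, $L_X\theta=2\theta$ and $\divg X=2N$.

\begin{lem}
\label{lem:lie}
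Let $X$ be a contact vector field on $M$. Then $G_X:=(X_x+X_y)G$ is bounded off the diagonal. If $X$ agrees near $p$ with the dilation field at $p$, then $G_X\to-4N$ as $(x,y)\to(p,p)$.
\end{lem}

\begin{proof}
Let $L_X\theta=\lambda\theta$. The function $(X_x+X_y)\Phi$ vanishes on the diagonal, where its differential in $x$ is $-i\lambda\theta$. It therefore equals $\lambda(y)\Phi+O(d^2)=O(|\Phi|)$. Since $b$ and $(X_x+X_y)b$ vanish on the diagonal, the second term of~\eqref{eqn:green} contributes $O(d\,|\log d|)$ to $G_X$. The third contributes a continuous function, which vanishes at $(p,p)$ if $X(p)=0$. In particular, $G_X$ is bounded.

Dilations are group automorphisms. So for the dilation field, $X_x+X_y$ becomes $X_y+\zeta\cdot\partial_\zeta+2t\partial_t$ in the coordinates $(y,\zeta,t)$. By~\eqref{eqn:darboux} and $X(p)=0$, we have $(X_x+X_y)\Phi=2\Phi+o(|\Phi|)$ at $(p,p)$.
\end{proof}

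\section{The existence theorems}
\label{sec:existence}

\subsection{The integral equation}

Put $h=\exp(-GQ'/Q_0)$. For a bounded function $u$, define the probability measure
\[ d\mu_u=\frac{he^u\,d\sigma}{\int_M he^u\,d\sigma}. \]
We identify a measure with its density when applying $G$. If $u\in\mP$, then $\mu_u$ is the normalized volume of the pseudo-Einstein contact form $\widehat\theta=(he^u)^{1/N}\theta$. By~\eqref{eqn:trans} and~\eqref{eqn:inverse}, $\widehat\theta$ has constant $Q'$-curvature if and only if
\begin{equation}
\label{eqn:reduction}
u-\kappa G\mu_u\in\mK \quad\text{and}\quad \text{$\nu=\mu_u$ satisfies~\eqref{eqn:obstruction}}.
\end{equation}
Any bounded $u$ with $u-\kappa G\mu_u\in\mK$ is smooth, and hence lies in $\mP$. Indeed, $u\in H^s\cap L^\infty$ implies $e^u\in H^s$, and so $u\in H^{s+N}$.

When $\mK=\bR$, the second condition in~\eqref{eqn:reduction} is automatic. The unit volume solutions then correspond bijectively to the solutions $u\in C(M)$ of
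\begin{equation}
\label{eqn:fixed}
u=\kappa G\mu_u .
\end{equation}
By the same bootstrap, a uniformly bounded set of solutions is bounded in $C^\infty$.

\subsection{Blow-up}

We now fix $h$ and regard $\kappa$ as a free parameter. Given a real function $\Xi\in C^\infty(M\times M)$, not necessarily symmetric, consider
\begin{equation}
\label{eqn:deformed}
u(x)=\kappa\int_M\bigl(G(x,y)+\Lambda\,\Xi(x,y)\bigr)\,d\mu_u(y), \qquad (\kappa,\Lambda)\in\bR^2 .
\end{equation}
The right-hand side is continuous on $\bR^2\times C(M)$ and maps bounded sets to bounded sets of $C^1(M)$. Hence it defines a compact map into $C(M)$. If $u$ is a solution and $X$ is a contact vector field, then $\int\divg(he^uX)\,d\sigma=0$ and the symmetry of $G$ give
\begin{equation}
\label{eqn:pohozaev}
\int_M(\divg X+X\log h)\,d\mu_u+\kappa\iint\Bigl(\tfrac12G_X+\Lambda\,X_x\Xi\Bigr)\,d\mu_u\,d\mu_u=0 .
\end{equation}

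\begin{prop}
\label{prop:blowup}
Let $u_j$ solve~\eqref{eqn:deformed} with parameters $(\kappa_j,\Lambda_j)\to(\kappa,\Lambda)$, and suppose that $\sup|u_j|\to\infty$. Then $\kappa$ is a positive integer, and a subsequence of $\mu_{u_j}$ converges weakly to $\kappa^{-1}(\delta_{p_1}+\dots+\delta_{p_\kappa})$ for distinct points $p_i$.
\end{prop}

\begin{proof}
Write $\mu_j=\mu_{u_j}$ and $Z_j=\int he^{u_j}d\sigma$. We may assume that $\mu_j\to\mu$ weakly. By~\eqref{eqn:green},
\begin{equation}
\label{eqn:potential}
u_j(x)=-2N\kappa_j\int_M\log|\Phi(x,y)|\,d\mu_j(y)+O(1).
\end{equation}
Thus $u_j$ is bounded in $L^1$, and $Z_j\geq c>0$ by Jensen's inequality. If $\kappa_j\leq0$, then $u_j\leq C$. The density of $\mu_j$ is then bounded, and so is $u_j$. We may therefore assume that $\kappa_j>0$.

Let $\Sigma$ be the finite set of points $p$ with $\kappa\mu(\{p\})\geq\frac12$. A point outside $\Sigma$ has a neighborhood $V$ with $\kappa_j\mu_j(V)\leq a<\frac12$ for large $j$. Choose $q>1$ with $2aq<1$. On a smaller neighborhood, \eqref{eqn:potential} and Jensen's inequality give
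\[ e^{qu_j(x)}\leq\frac{C}{\mu_j(V)}\int_V|\Phi(x,y)|^{-2Naq}\,d\mu_j(y). \]
By~\eqref{eqn:integrable}, the densities of $\mu_j$ are bounded in $L^q$ there. H\"older's inequality in~\eqref{eqn:potential} now shows that $u_j$ is locally uniformly bounded on $M\setminus\Sigma$. In particular, $\Sigma$ is not empty.

Let $p\in\Sigma$. Since $-\log|\Phi|$ is lower semicontinuous and bounded below, \eqref{eqn:potential} gives $\liminf u_j(x)\geq-N\log|\Phi(x,p)|-C$. By Fatou's lemma and~\eqref{eqn:integrable}, $Z_j\to\infty$. Hence $\mu$ is supported on $\Sigma$.

A contact vector field $X$ is determined by the function $\theta(X)$, which is arbitrary. Cutting off this function, we find a contact vector field which equals the dilation field near $p$ and vanishes near the other points of $\Sigma$. By Lemma~\ref{lem:lie}, $G_X$ is bounded and tends to $-4N$ at $(p,p)$. It tends to zero at the other points of $\Sigma\times\Sigma$, because $X$ vanishes on $\Sigma$. For the same reason, the terms of~\eqref{eqn:pohozaev} involving $h$ and $\Xi$ tend to zero. The limit of~\eqref{eqn:pohozaev} is therefore
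\[ 2N\mu(\{p\})-2N\kappa\,\mu(\{p\})^2=0 . \]
Thus every point of $\Sigma$ has mass $1/\kappa$.
\end{proof}

\subsection{The degree}

The next lemma provides the nonsymmetric kernel.

\begin{lem}
\label{lem:drift}
For each $\eta>0$ there is a real function $\Xi\in C^\infty(M\times M)$ such that $T_x\Xi=1$ on the diagonal and $T_x\Xi\geq-\eta$ everywhere.
\end{lem}

\begin{proof}
Since $T$ has no zeros, $M$ is covered by finitely many open sets $V_i$ carrying functions $t_i$ with $Tt_i=1$. Let $\{\chi_i\}$ be a subordinate partition of unity, and let $\beta_i\in C_c^\infty(V_i;[0,1])$ equal $1$ near $\supp\chi_i$. Set
\[ \Xi(x,y)=\sum_i\beta_i(x)\chi_i(y)\,\delta\arctan\frac{t_i(x)-t_i(y)}{\delta}. \]
The terms of $T_x\Xi$ in which the derivative falls on the arctangent are nonnegative, and they sum to $1$ on the diagonal. The others are $O(\delta)$ and vanish on the diagonal. Take $\delta$ small.
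\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Denote the invariant of $M$ by $\kappa_0$. Choose an integer $k\geq\max(\kappa_0,1)$, take $\Xi$ from Lemma~\ref{lem:drift} with $\eta=1/2k$, and fix
\[ \Lambda_0>2k\bigl(\sup|T\log h|+\tfrac12\sup|G_T|\bigr). \]
We claim that the solutions of~\eqref{eqn:deformed} are uniformly bounded as $(\kappa,\Lambda)$ runs over the segments from $(\kappa_0,0)$ to $(\kappa_0,\Lambda_0)$ and from $(\kappa_0,\Lambda_0)$ to $(0,\Lambda_0)$.

On the first segment this follows from Proposition~\ref{prop:blowup}, since $\kappa_0$ is not a positive integer. Suppose that it fails on the second. Then there are solutions $u_j$ with $\kappa_j\to\ell\in\{1,\dots,k\}$ and $\mu_{u_j}\to\mu=\ell^{-1}\sum\delta_{p_i}$. By Lemma~\ref{lem:drift},
\[ \iint T_x\Xi\,d\mu\,d\mu\geq\frac1\ell-\eta\geq\frac1{2k}. \]
Apply~\eqref{eqn:pohozaev} with $X=T$, for which $\divg T=0$. Dividing by $\kappa_j$ and passing to the limit gives $\Lambda_0/2k\leq\sup|T\log h|+\frac12\sup|G_T|$, a contradiction.

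The Leray--Schauder degree of~\eqref{eqn:deformed} on a large ball of $C(M)$ is thus constant along the path. At $\kappa=0$ the equation is $u=0$, so the degree is one. Hence~\eqref{eqn:fixed} has a solution. Compactness follows from the uniform bound and the bootstrap above.
\end{proof}

\begin{remark}
The proof uses only that $h$ is smooth and positive. Replacing $h$ by $fh$ shows that, under the hypotheses of Theorem~\ref{thm:main}, any positive $f\in C^\infty(M)$ can be prescribed: there is a pseudo-Einstein contact form with $\widehat Q'=cf$ modulo $\mP^\perp$ for some $c\in\bR$.
\end{remark}

\subsection{Nontrivial kernels}

To prove Theorem~\ref{thm:subcritical} we minimize a free energy, as in the mean field theory of point vortices~\cite{CLMP}. The sign of $P'$ plays no role in this formulation.

\begin{proof}[Proof of Theorem~\ref{thm:subcritical}]
Necessity follows from~\eqref{eqn:reduction}. Conversely, let $\nu$ satisfy~\eqref{eqn:obstruction}. Call a probability density $f$ \emph{admissible} if $\int f\log f\,d\sigma<\infty$ and $\int vf\,d\sigma=\int v\,d\nu$ for all $v\in\mK$. The density of $\nu$ is admissible. We minimize
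\[ \mF(f)=\int_M f\log\frac fh\,d\sigma-\frac\kappa2\int_M f\,Gf\,d\sigma \]
over admissible densities. The inequality $\int Ff\leq\int f\log f+\log\int e^F$ and~\eqref{eqn:integrable} give the pointwise bounds
\begin{equation}
\label{eqn:entropy}
-C\leq Gf\leq\frac{2N}{s}\int_M f\log f\,d\sigma+C_s, \qquad 0<s<N .
\end{equation}
Since $\kappa<1$, a minimizing sequence $f_j$ has $\int f_j\log f_j$ bounded. It is therefore equi-integrable, and a subsequence converges weakly in $L^1$ to an admissible $f$.

The first term of $\mF$ is weakly lower semicontinuous. For the second, Young's inequality gives $-f_j(y)\log|\Phi|\leq f_j(y)\log^+f_j(y)+|\Phi|^{-1}$. Multiply by $f_j(x)$ and integrate over $\{|\Phi|<\epsilon\}$. By equi-integrability and~\eqref{eqn:integrable}, the result tends to zero with $\epsilon$, uniformly in $j$. Hence $\int f_j\,Gf_j\to\int f\,Gf$, and $f$ is a minimizer.

By~\eqref{eqn:entropy}, $Gf$ is bounded. The convex function $v\mapsto\log\int he^{\kappa Gf+v}d\sigma-\int v\,d\nu$ is proper on $\mK/\bR$, because $\max v>\int v\,d\nu$ for nonconstant $v$. Let $v$ minimize it, put $u=\kappa Gf+v$, and let $f_*$ be the density of $\mu_u$. Then $f_*$ is admissible. Differentiate $\mF$ at $f$ along the segment to $f_*$. Convexity of the first term of $\mF$ gives
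\[ 0\leq\int f_*\log\frac{f_*}h-\int f\log\frac fh-\kappa\int(f_*-f)Gf=-\int f\log\frac f{f_*}. \]
By Jensen's inequality, $f=f_*$. Thus $u$ satisfies~\eqref{eqn:reduction}.
\end{proof}

\section{The $P'$-operator and $Q'$-curvature of a domain}
\label{sec:domains}

\subsection{Residue formulae}

Let $\Omega\subset\bC^N$ be a bounded strictly pseudoconvex domain with boundary $M$, and let $\rho$ be a Fefferman defining function with respect to some holomorphic volume form. Taking a regularized maximum in the interior, we may assume that $\omega=dd^cU$ is a K\"ahler form on all of $\Omega$. For $F\in C^\infty(\overline\Omega)$, the integral
\[ I(F,s)=\int_\Omega F\rho^s\,\omega^N \]
extends meromorphically in $s$, with simple poles. The next lemma is a variant of the renormalized volume formulae of~\cite{H,HMM,T22}. We include a proof because the signs matter.

\begin{lem}
\label{lem:residue}
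If $u$ and $v$ are pluriharmonic near $\overline\Omega$, then
\[ \mE(u,v)=(-2)^N(n!)^2\Res_{s=0}I(uv,s), \qquad \int_M v\,Q'\,d\sigma=(-2)^N(n!)^2I(v,0). \]
\end{lem}

\begin{proof}
Let $\Delta_\omega=U^{i\bar j}\partial_i\partial_{\bar j}$ and $\mathbf r=h_\theta\rho$. The ambient metric is $\mathbf r\,(\omega-i\partial\log\mathbf r\wedge\bar\partial\log\mathbf r)$. Hence $\cDelta(h_\theta^pF)=h_\theta^{p-1}D_pF$, where
\[ D_pF=\rho^{p-1}\bigl(\Delta_\omega-p(p+N)\bigr)(\rho^{-p}F). \]
The operator $D_p$ is polynomial in $p$, with coefficients smooth on $\overline\Omega$. Put $L_p=D_{p-n}\cdots D_{p-1}D_p$. As $u$ and $\log h_\theta$ are pluriharmonic, $L_pu=O(p)$ and $L_p1=O(p^2)$ on $\overline\Omega$. By~\eqref{eqn:ambient}, on $M$ we have
\[ (-2)^NL_pu=-p\,P'u+O(p^2), \qquad (-2)^NL_p1=p^2Q'+O(p^3). \]
Since $\Delta_\omega v=0$, Green's formula gives
\begin{equation}
\label{eqn:greens_formula}
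\int_\Omega v\,(L_pu)\,\rho^{N-p}\omega^N=\prod_{j=0}^n(j-p)(p-j+N)\cdot I(uv,-p)
\end{equation}
for $\Real p\ll0$, and then for all $p$ by continuation. Near $p=0$ the product is $-N(n!)^2p+O(p^2)$, while $I(F,N-p)=-\frac Np\int_MF\,d\sigma+O(1)$. Letting $p\to0$ gives the first formula. Taking $u=1$ and comparing the terms of order $p$ gives the second.
\end{proof}

The CR Yamabe operator $-\Delta_b+nP$ is the restriction of $-2D_{-n/2}$ to $M$, and $D_p1=p^2(|\partial U|^2_\omega-1)/\rho$. With~\eqref{eqn:MA}, this recovers a formula of Li and Luk~\cite{LL}:
\begin{equation}
\label{eqn:webster}
P=\frac n2\,\frac{1-|\partial U|_\omega^2}{\rho}\Big|_M=\frac n2\det(-\rho_{i\bar j})\Big|_M .
\end{equation}

\subsection{Hartogs domains}

Suppose that, over an open set $W\subset\bC^n$, the domain is
\[ \Omega\cap(\bC\times W)=\bigl\{(z,w) : |z|^2<e^{-\varphi(w)}\bigr\}, \qquad g=(\varphi_{i\bar j})>0, \]
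with volume form $dz\wedge dw$. We also allow $W\subset\bC^{n-1}\times\bC^*$, with the logarithm as last coordinate. Write $[\,\cdot\,]_j$ for the coefficient of $t^j$, and $\det\psi$ for $\det(\psi_{i\bar j})$. The equations
\begin{equation}
\label{eqn:flow}
\psi|_{t=0}=\varphi, \qquad \partial_t\psi=\log H, \qquad \Bigl(1-\frac tm\partial_t\Bigr)H=\det\psi
\end{equation}
determine power series $\psi$ modulo $t^{m+1}$ and $H$ modulo $t^m$, with coefficients in $C^\infty(W)$. We have $[\psi]_1=\log\det g$. By induction, $[\psi]_j$ for $j\geq2$ is a polynomial in the derivatives of $g$, with coefficients depending smoothly on $g$, and each monomial contains $2j-2$ derivatives. Put $\tau=t\partial_t\psi-\psi-mt$, and let $dV$ be Lebesgue measure.

\begin{lem}
\label{lem:hartogs}
Let $u=u(w)$ be pluriharmonic near $\overline\Omega$. Modify $\varphi$ on a compact subset of $W$, keeping $g>0$. Then the changes in $\mE(u,u)$ and in $\int_M u\,Q'\,d\sigma$ are positive dimensional constants times the changes in
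\begin{equation}
\label{eqn:functionals}
(-1)^N\int u^2\,[\det\psi]_N\,dV \qquad\text{and}\qquad (-1)^n\int u\,\bigl[(\log H-\tau)\det\psi\bigr]_N\,dV,
\end{equation}
respectively. Moreover, with $\Upsilon=-(\varphi+\log\det g)/m$ and $\Delta_g=g^{i\bar j}\partial_i\partial_{\bar j}$,
\begin{equation}
\label{eqn:hartogs_webster}
e^\Upsilon P=\frac{n}{2Nm}\Delta_g\log\det g+\frac nm-\frac n2|\partial\Upsilon|_g^2 .
\end{equation}
\end{lem}

\begin{proof}
Near $M$ we may take $\rho$ invariant under rotation of $z$, and unchanged away from the modification. Over $W$, put $\tau=\log|z|^2$, $y=U_\tau$ and $t=1/(1+my)$. Then $t$ is a smooth defining function. Regard the Legendre transform $\Psi=U-y\tau$ as a function of $(y,w)$. It satisfies
\[ \Psi_y=-\tau, \qquad \det(U_{i\bar j})_{N\times N}=e^{-\tau}U_{\tau\tau}\det\Psi . \]
So~\eqref{eqn:MA} reads $\partial_ye^{mU+\tau}=(1+my)(1+O(t^m))\det\Psi$. Define
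\[ H=(mt)^me^{mU+\tau}, \qquad \psi=mt\bigl(\Psi+\log(mt)-1\bigr). \]
Direct substitution gives $\partial_t\psi=\log H$ and $\tau=t\partial_t\psi-\psi-mt$, together with the last equation of~\eqref{eqn:flow} modulo $t^m$. In particular, $H$ and $\psi$ are smooth up to $t=0$, and $\psi|_{t=0}=\varphi$. Also
\begin{equation}
\label{eqn:rho}
\rho=mt\exp\bigl(-(\log H-\tau)/m\bigr),
\end{equation}
and integration over $\arg z$ turns $\omega^N$ into a positive multiple of $t^{-m}\det\psi\,dt\,dV$. Lemma~\ref{lem:residue} now gives the assertion about $\mE(u,u)$.

To compute $I(u,0)$, split $\Omega$ along a hypersurface near $M$ which equals $\{t=\epsilon\}$ over a neighborhood of the modification. As $u$ is pluriharmonic, $\int u\det\psi\,dV$ is unchanged for each $t$. The inner part contributes the boundary integral of $(u\,d^cU-U\,d^cu)\wedge\omega^n$. On $\{t=\epsilon\}$ this form is $yu\,d(\arg z)\wedge(dd^c\Psi)^n$, so the contribution is unchanged. In the outer part, insert~\eqref{eqn:rho} and expand $\exp(-s(\log H-\tau)/m)$ in $s$. The constant term gives an unchanged contribution. The linear term meets the simple pole at $s=0$ and gives $-\frac1m\int u[(\log H-\tau)\det\psi]_N\,dV$. The higher terms give zero. This proves the assertion about $Q'$.

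Finally, the contact form $d^c(\log|z|^2+\varphi)$ has Webster scalar curvature $-\Delta_g\log\det g$. By~\eqref{eqn:rho}, $\theta$ is $e^\Upsilon$ times this form. The transformation law $e^\Upsilon\widehat P=P-\frac12\Delta_b\Upsilon-\frac n2|\partial_b\Upsilon|^2$ of~\cite{Lee} gives~\eqref{eqn:hartogs_webster}.
\end{proof}

We next determine the effect of a rapid oscillation of the boundary. Let $\xi$ be a nonzero real linear function of the coordinates on $W$. Decompose $|\partial u|_g^2=|\partial u|_\parallel^2+|\partial u|_\perp^2$ into the parts parallel and orthogonal to $\partial\xi$. Denote the mean over a period by $\langle\,\cdot\,\rangle$.

\begin{prop}
\label{prop:ripple}
Let $a\in C_c^\infty(W)$, and let $f$ be smooth and $2\pi$-periodic with mean zero. Add $\chi=\delta^ma\,f(\xi/\delta)$ to $\varphi$. As $\delta\to0$, the change in $\mE(u,u)$ tends to
\[ c_n\bigl\langle(f^{(m)})^2\bigr\rangle\int a^2|\partial\xi|_g^{2m}\Bigl(|\partial u|_\parallel^2-\frac2m|\partial u|_\perp^2\Bigr)\det g\,dV, \qquad c_n>0 . \]
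\end{prop}

\begin{proof}
Let $\psi$ and $\psi+\cpsi$ be the series for $\varphi$ and $\varphi+\chi$. Integration by parts shows that the change in $\int u^2(dd^c\psi)^n$ is
\begin{equation}
\label{eqn:parts}
\sum_{j=1}^n\binom nj\int\cpsi\;dd^c(u^2)\wedge(dd^c\cpsi)^{j-1}\wedge(dd^c\psi)^{n-j}.
\end{equation}
Give a $k$-th derivative of $\chi$ the weight $k-2$; a factor of weight $\ell$ is then $O(\delta^{n-\ell})$. Take the Taylor expansion in $\chi$ of the coefficient of $t^N$ in~\eqref{eqn:parts}. Each monomial has weight at most $2n$, so the terms of degree $p$ are $O(\delta^{(p-2)n})$. The linear terms are oscillatory integrals, which are $O(\delta^\infty)$. Only the quadratic terms of weight $2n$, with all derivatives falling on $f$, contribute to the limit. They may be replaced by their means, and computed as though $a$ and $g$ were constant.

In that case $\cpsi$ depends only on $t$ and $\xi$, so $\det(\psi+\cpsi)=(1+\Delta_g\cpsi)\det g$. Distinct Fourier modes are orthogonal, so assume that $\Delta_g\chi=-\mu\chi$. By~\eqref{eqn:flow}, the linear part of $\cpsi$ is $\chi B(-\mu t)$, where
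\[ \Bigl(1-\frac sm\partial_s\Bigr)B'=B, \qquad B(0)=1 . \]
The coefficients of $B$ through order $m$ are positive. Let $e>0$ be the coefficient of $s^n$ in $(B')^2$. Multiplying the equation by $B'$ shows that the coefficient of $s^N$ in $B^2$ is $(1+\frac2m)e/N$. The quadratic part of $H$ is a Laplacian, and so has mean zero. Hence the quadratic part of $\partial_t\cpsi$ has mean $-\frac12\mu^2\langle\chi^2\rangle B'(-\mu t)^2$. To second order we obtain
\[ [\langle\cpsi\rangle]_N=(-1)^N\mu^m\langle\chi^2\rangle\frac{e}{2N}, \qquad
[\langle\cpsi\Delta_g\cpsi\rangle]_N=-(-1)^N\mu^m\langle\chi^2\rangle\Bigl(1+\frac2m\Bigr)\frac eN . \]
The terms $j=1,2$ of~\eqref{eqn:parts} have integrand $(2|\partial u|_g^2\,\cpsi+|\partial u|_\perp^2\,\cpsi\Delta_g\cpsi)(dd^c\varphi)^n$. The sum of $\mu^m\langle\chi^2\rangle$ over the modes is $a^2|\partial\xi|_g^{2m}\langle(f^{(m)})^2\rangle$. The result follows from Lemma~\ref{lem:hartogs}.
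\end{proof}

The negative term in Proposition~\ref{prop:ripple} is absent exactly when $n=1$.

\section{The failure of positivity}
\label{sec:positivity}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}(i)]
Start from the unit ball, for which $\varphi=-\log(1-|w|^2)$, and take $\xi=\Real w_1$. Let $u$ range over the span of $\Real w_2,\dots,\Real w_2^k$. Since $dw_1$ and $dw_2$ are orthogonal at $w=0$, there is a neighborhood of $0$ on which $|\partial u|_\parallel^2\leq\frac1m|\partial u|_\perp^2$ for all such $u$. Fix a nonzero $a\geq0$ supported there. The integral in Proposition~\ref{prop:ripple} is then a negative definite quadratic form in $u$.

As $\delta\to0$ the perturbed domains converge to the ball in $C^{n+1}$, so they are strongly convex. By~\eqref{eqn:hartogs_webster}, the perturbation changes $e^\Upsilon P$ by
\[ \frac{n}{2Nm}\,\delta^{n-2}a\,|\partial\xi|_g^4\,f^{(4)}(\xi/\delta)+O(\delta^{n-1}). \]
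Hence there is an $\eta>0$, depending only on $a$, such that $P>0$ for small $\delta$ whenever $f^{(4)}\geq-\eta$. A periodic function of mean zero which is bounded below by $-\eta$ can have arbitrarily large $L^2$-norm, and $\langle(f^{(m)})^2\rangle\geq\langle(f^{(4)})^2\rangle$. We may thus choose $f$ so that the negative form in Proposition~\ref{prop:ripple} dominates the form $\mE$ of the ball on our subspace. Then take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}(ii)]
\emph{The case $n=2$.} On $(\bC^*)^3$ use the local coordinates $\epsilon^{-1}\log w_j$, and put $x_j=\epsilon^{-1}\log|w_j|^2$ and $r=|x|$. Let $\Omega_\epsilon=\{r<1\}$. Let $U=-\log\rho$ be the complete solution of $\det(U_{i\bar j})=e^{4U}$ given by Cheng and Yau~\cite{ChengYau}. By uniqueness on the universal cover, $\rho$ is a function of $r$. In terms of $q=-d\rho/dr$, the equation $U''(U'/r)^2=e^{4U}$ becomes
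\begin{equation}
\label{eqn:ode}
q^3\Bigl(q-\rho\frac{dq}{d\rho}\Bigr)=r^2, \qquad \frac{dr}{d\rho}=-\frac1q .
\end{equation}
Let $\mA^s$ be the space of sums of a smooth function of $\rho\geq0$ and a function whose $j$-th derivative is $O(\rho^{s-j})$ for every $j$. In the expansion of Lee and Melrose~\cite{LM}, the first nonsmooth term of $\rho$ has order $(1-r)^5\log(1-r)$. Hence $r\in\mA^{9/2}$ and $q\in\mA^{7/2}$. Solving~\eqref{eqn:ode} term by term gives
\[ q=1-\tfrac23\rho-\tfrac12\rho^2-\tfrac23\rho^3+o(\rho^3), \qquad q^3=1-2\rho-\tfrac16\rho^2-\tfrac8{27}\rho^3+o(\rho^3). \]
These expansions also hold for a radial Fefferman defining function. The integral of $\omega^3$ over $\{|x|<r\}$ is $8\pi(2\pi/\epsilon)^3q^3\rho^{-3}$, and $I(1,0)$ is its constant term in $\rho$. By Lemma~\ref{lem:residue},
\begin{equation}
\label{eqn:tube}
\kappa(\partial\Omega_\epsilon)=\frac{I(1,0)}{(-2\pi)^3}=\frac{64\pi}{27\epsilon^3}.
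\end{equation}

We claim that $-\rho$ is strictly plurisubharmonic on $\overline{\Omega_\epsilon}$; that is, $dq/dr>0$ on $[0,1]$. At $r=0$ we have $dq/dr=\rho U''>0$, and at $r=1$ we have $dq/dr=\frac23$. In between, \eqref{eqn:ode} shows that $dq/dr$ has the sign of $1-v$, where $v=q^4/r^2=|\partial U|_\omega^2$. Now $v$ vanishes at $r=0$, and $dv/dr=-2/r<0$ at any interior point where $v=1$. So $v<1$ on $(0,1)$, which proves the claim. By~\eqref{eqn:webster}, $P>0$. This settles the case $n=2$.

\emph{The case $n\geq3$.} Consider
\[ \widetilde\Omega=\bigl\{(w,z)\in\Omega_\epsilon\times\bC^{n-2} : |z|^2<\rho(w)\bigr\}. \]
The defining function $\rho-|z|^2$ solves~\eqref{eqn:MA} exactly. Its ambient potential is $h_\theta\rho-|z_0z|^2$, so its ambient metric is the product of that of $\Omega_\epsilon$ with flat $\bC^{n-2}$. The boundary is strictly pseudoconvex, of class $C^8$, and smooth where $z\neq0$. By the claim and~\eqref{eqn:webster}, $P$ has a positive lower bound.

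We compute the total $Q'$-curvature of the smooth part. Let $D_p$, $\omega$ and $I$ refer to the three-dimensional domain $\Omega_\epsilon$, and put $L_p=D_{p-n}\cdots D_p$. By the product structure, $Q'(w,z)$ is the coefficient of $p^2$ in $(-2)^NL_p1(w)$. The measure $d\sigma$ pushes forward to a dimensional constant times $\rho^N\omega^3$. As in~\eqref{eqn:greens_formula}, for $\Real p\ll0$,
\[ \int_{\Omega_\epsilon}(L_p1)\,\rho^{N-p}\omega^3=\prod_{j=0}^n(j-p)(p-j+3)\cdot I(1,-p). \]
On functions of $\rho$ we have $\Delta_\omega=v(\rho\partial_\rho)^2-3\rho\partial_\rho$, where $v\in\mA^{7/2}$ and $v|_{\rho=0}=1$. Thus $D_p$ maps $\mA^s$ to $\mA^{s-1}$ for $s\leq\frac72$, and $L_p1\in\mA^{7/2-N}$. The left-hand side therefore converges absolutely for $\Real p<\frac12$. The product has a double zero at $p=0$, from $j=0$ and $j=3$. It follows that $\int Q'\,d\sigma=C_nI(1,0)$, with $C_n$ depending only on $n$. The same computation applies to the unit ball of $\bC^3$, for which $\widetilde\Omega$ is the unit ball of $\bC^N$. This determines $C_n$, and gives $\int Q'\,d\sigma=Q_0\,\kappa(\partial\Omega_\epsilon)$.

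It remains to smooth the boundary. Near $z=0$ it is the graph $r=\gamma(|z|^2)$ with $\gamma\in\mA^{9/2}$. Multiply the nonsmooth part of $\gamma$ by $\beta(|z|^2/\delta^2)$, where $\beta$ vanishes near $0$ and equals $1$ on $[1,\infty)$. The resulting smooth hypersurfaces $M_\delta$ agree with $\partial\widetilde\Omega$ where $|z|\geq\delta$. They converge to it in $C^4$, so they are strictly pseudoconvex with $P>0$ for small $\delta$. The $j$-th derivatives of their defining functions are $O(1+|z|^{9-j})$, uniformly in $\delta$.

Give a $j$-th derivative of the defining function the weight $j-2$ for $j\geq3$. In a frame depending on the $1$-jet, the Levi form of $\theta$ depends on the $2$-jet. The horizontal connection coefficients then have weight at most one, and the curvature and torsion have weight at most two. Thus $Q'$ is a polynomial of weight at most $2N$, with coefficients depending smoothly on the $2$-jet. This gives the uniform bound $|Q'|\leq C|z|^{7-2N}=C|z|^{1-2(n-2)}$, which is locally integrable on $\bC^{n-2}$. Hence $\kappa(M_\delta)\to\kappa(\partial\Omega_\epsilon)$, and~\eqref{eqn:tube} completes the proof.
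\end{proof}

\begin{remark}
\label{rk:gjms}
On a pseudo-Einstein five-manifold, Case's formula~\cite[Theorems~1.2 and~1.3]{C} expresses $\int f\,P_6f$ as a positive multiple of
\[ \int_M\Bigl(|\partial_b^*\alpha|^2+|\bar\partial_b^*\alpha|^2+P|\alpha|^2\Bigr)d\sigma, \qquad \alpha=i\partial_b\bar\partial_bf, \]
where $P_6$ is the critical CR GJMS operator. So $P_6\geq0$ for all of our examples with $n=2$. These examples therefore satisfy the exact analogues of the hypotheses used in dimension three.
\end{remark}

\section{Nonexistence in dimension five}
\label{sec:dim5}

Let $n=2$. We use coordinates $(z,w,\zeta)\in\bC^2\times\bC^*$, and put $x=\log|\zeta|^2$. The potential $\varphi_0=|w|^2+x^2/2$ is flat in the coordinates $(w,\log\zeta)$. We shall perturb it so that $x\in\mK$ and $\kappa=0$, but $\int x\,Q'\,d\sigma\neq0$.

We first evaluate~\eqref{eqn:functionals} for a perturbation in one variable. Let $\Delta=\partial_w\partial_{\bar w}$, and let $\chi\in C_c^\infty(\bC)$ satisfy $g:=1+\Delta\chi>0$. Put $K=-\Delta_g\log g$ and
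\[ A(\chi)=\int_\bC\Bigl(\frac49K^3-|\partial K|_g^2\Bigr)g\,dV . \]

\begin{lem}
\label{lem:one_variable}
Let $\psi=\varphi_0+\cpsi$ be the series~\eqref{eqn:flow} for $\varphi_0+\chi(w)$. Then
\[ \int_\bC\bigl[\log H\,\Delta\psi\bigr]_3\,dV=\frac89A(\chi), \qquad \int_\bC\bigl[\cpsi(2+\Delta\cpsi)\bigr]_3\,dV=\frac{20}{27}\int_\bC K^2g\,dV . \]
The same identities hold for periodic $\chi$, with the integrals taken over a period.
\end{lem}

\begin{proof}
Put $k=4K/3$. From~\eqref{eqn:flow},
\[ H=g\Bigl(1-kt-(\Delta_gk)t^2-\tfrac43\Delta_g\bigl(\Delta_gk+\tfrac12k^2\bigr)t^3\Bigr). \]
Integration by parts gives $\int[H\log H]_2\,dV=\frac{20}9\int K^2g\,dV$ and $\int[H\log H]_3\,dV=\frac{32}9A(\chi)$. Since $\Delta\psi=H-\frac t4\partial_tH$ and $\int[H]_j\,dV=0$ for $j\geq1$, we have
\[ \int[\log H\,\Delta\psi]_j\,dV=\Bigl(1-\frac j4\Bigr)\int[H\log H]_j\,dV . \]
The case $j=3$ is the first identity. The second follows from the case $j=2$, because the $t$-derivative of $\int\cpsi(2+\Delta\cpsi)\,dV$ is $2\int\log H\,\Delta\psi\,dV$.
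\end{proof}

The quadratic part of $A$ is negative. Nevertheless, $A$ takes positive values.

\begin{lem}
\label{lem:bubble}
There is a radial $\chi\in C_c^\infty(\bC)$ with $1+\Delta\chi>0$ and $A(\chi)>0$.
\end{lem}

\begin{proof}
Let $\Theta$ be smooth on $[0,\infty)$ and positive on $(0,\infty)$, with $\Theta(0)=0$, $\Theta'(0)=1$, and $\Theta(y)=y$ for large $y$. With $s=\log|w|^2$, solve $dy/ds=\Theta(y)$ and $d\phi/ds=y$, normalized by $\phi=y=e^s$ for large $s$. Then $\chi=\phi-|w|^2$ is smooth and compactly supported, with $g=\Theta/|w|^2>0$ and $K=-\Theta''$. Hence $A(\chi)=-\pi J(\Theta)$, where
\[ J(\Theta)=\int_0^\infty\Bigl(\Theta(\Theta''')^2+\frac49(\Theta'')^3\Bigr)dy . \]
As $J$ is homogeneous in $\Theta$, it suffices to find $\Theta$ with $J(\Theta)<0$, $\Theta'(0)=c>0$, and $\Theta=cy$ for large $y$.

For small $\epsilon>0$, let $y_1$ be the positive root of $y_1^4=1+\epsilon y_1$. On $[0,y_1]$ put
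\[ \Theta=1-(y_1-y)^4+\epsilon(y_1-y). \]
This interval contributes $192y_1^3-192y_1^7+144\epsilon y_1^4=-48\epsilon y_1^4$ to $J$. For $y\geq y_1$ put $\Theta=\Theta_0(\epsilon(y-y_1))$, where $\Theta_0$ is a fixed smooth positive function which equals $1-s$ near $s=0$ and is eventually constant. This contributes $O(\epsilon^5)$. Fix $\epsilon$ so that the sum is negative. The function $\Theta$ is $C^3$, so it can be smoothed at $y_1$ with an arbitrarily small change in $J$. Finally, interpolate to $cy$ on $[L,2L]$ using a cutoff function of $y/L$. This changes $J$ by $O(L^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
Take $\chi$ from Lemma~\ref{lem:bubble}. Choose an even $\beta\in C_c^\infty(\bR;[0,1])$, equal to $1$ on so long an interval that $\int A(\beta(x)\chi)\,dx>0$. Choose a nonzero, smooth, compactly supported function $a(|w|^2,x)$, on whose support $x>\max\supp\beta$. For parameters $\alpha,\gamma>0$ and small $\lambda>0$, put
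\[ \varphi=\varphi_0+\lambda^2\beta(x)\chi(w/\lambda)+\alpha\lambda^3a\cos\frac{x}{\gamma\lambda}. \]
This function is strictly plurisubharmonic. Let $\Gamma$ be a smooth, convex, nondecreasing and unbounded function such that $\Gamma(|w|^2+x^2)$ vanishes on a fixed neighborhood $W$ of the supports of both perturbations. Then
\[ \Omega=\bigl\{|z|^2e^\varphi+\Gamma(|w|^2+x^2)<1\bigr\} \]
is a bounded strictly pseudoconvex Reinhardt domain, and Lemma~\ref{lem:hartogs} applies over $W$. We compute the effect of each perturbation as $\lambda\to0$, for $u=1$ and $u=x$. Their supports are disjoint, so the effects add.

For the first perturbation, substitute $w=\lambda w'$. Each derivative in $w$ gains a factor $\lambda^{-1}$, while derivatives in $x$ do not. Up to $O(\lambda^{-5})$, the second integrand of~\eqref{eqn:functionals} is thus $\lambda^{-6}u\,[(\log H+x^2/2)\Delta\psi]_3$, computed for the one-variable perturbation $\beta(x)\chi(w')$ with $x$ frozen. The term containing $x^2/2$ integrates to zero in $w'$. By Lemma~\ref{lem:one_variable}, $\lambda^4$ times the change in $\int u\,Q'\,d\sigma$ tends to a positive multiple of $\int u\,A(\beta(x)\chi)\,dx$. This is positive for $u=1$ and zero for $u=x$. For $u=x$, the expression~\eqref{eqn:parts} is a positive multiple of $\int\cpsi(2+\Delta\cpsi)\,dV$. As $N$ is odd, Lemma~\ref{lem:one_variable} shows that $\lambda^2$ times the change in $\mE(x,x)$ has a negative limit.

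For the second perturbation we expand as in the proof of Proposition~\ref{prop:ripple}. The change in $g$ is $O(\lambda)$. So the terms of degree $p$ are $O(\lambda^{p-4})$ in $\mE(x,x)$ and $O(\lambda^{p-6})$ in $\int u\,Q'\,d\sigma$, and the linear terms are $O(\lambda^\infty)$. The means of the leading quadratic terms dominate. Here $\xi=x$, so $|\partial x|_\perp=0$. The computation in Proposition~\ref{prop:ripple} shows that $\lambda^2$ times the change in $\mE(x,x)$ tends to a positive multiple of $\alpha^2\gamma^{-8}$. In the second integrand of~\eqref{eqn:functionals}, the leading term containing $\tau$ again has mean zero. By the periodic case of Lemma~\ref{lem:one_variable}, the other has mean $-\frac89u\langle|\partial K|^2\rangle$, where $K=-\alpha\gamma^{-4}\lambda^{-1}a\cos(x/\gamma\lambda)$ to leading order. Hence $\lambda^4$ times the change in $\int u\,Q'\,d\sigma$ tends to a negative multiple of $\alpha^2\gamma^{-10}\int ua^2\,dV$.

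Recall that $x>0$ on the support of $a$. We have found positive constants $C_1,\dots,C_5$ such that, locally uniformly in $(\alpha,\gamma)$,
\begin{align*}
\lambda^4\int_M Q'\,d\sigma&\to C_1-C_2\alpha^2\gamma^{-10},\\
\lambda^2\,\mE(x,x)&\to-C_3+C_4\alpha^2\gamma^{-8},\\
\lambda^4\int_M x\,Q'\,d\sigma&\to-C_5\alpha^2\gamma^{-10}.
\end{align*}
Use $\alpha^2\gamma^{-10}$ and $\alpha^2\gamma^{-8}$ as coordinates on the parameter space, and take a small rectangle around the common zero of the first two limits. For small $\lambda$, the Poincar\'e--Miranda theorem gives parameters in this rectangle for which
\[ \kappa=0, \qquad \mE(x,x)=0, \qquad \int_M x\,Q'\,d\sigma\neq0 . \]

It remains to show that $x\in\mK$. Since $\mE$ and $x$ are invariant under the torus, $\mE(x,v)$ does not change when $v\in\mP$ is replaced by its torus average. If $v$ is invariant, so are its local pluriharmonic extensions. On the connected set $M\cap\{zw\neq0\}$, the function $v$ is therefore an affine function of $\log|z|^2$, $\log|w|^2$ and $x$. As $v$ is bounded near $z=0$ and near $w=0$, it is an affine function of $x$ alone. Hence $\mE(x,v)=0$. Thus~\eqref{eqn:obstruction} fails for $x\in\mK$, and Theorem~\ref{thm:subcritical} completes the proof.
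\end{proof}

\end{document}
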